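\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\title{Integrality and Level of Endoscopic Transfer for Unitary Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Un}{\mathrm{U}}
\DeclareMathOperator{\tr}{tr}
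\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
We show that endoscopic transfer for unitary Lie algebras over a $p$-adic field is defined over $\Z[1/p]$, for every $p$ and every quadratic extension. For an unramified extension it also preserves support and level exactly: a function on $\fu_n(O_F/\varpi^N)$ has a transfer which is a function on $(\fu_a\times\fu_b)(O_F/\varpi^N)$. We give a version for arbitrary self-dual norms and ramified extensions. We deduce that, on unramified unitary groups, the Hecke algebra of a principal congruence subgroup transfers into the Hecke algebra of the same level.
\end{abstract}

\maketitle
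\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields and $W$ a Hermitian space of dimension $n=a+b$. Let $W_k$ be the Hermitian space of dimension $k$ whose matrix is anti-diagonal with entries $1$. Then $H=\Un(W_a)\times\Un(W_b)$ is an endoscopic group of $G=\Un(W)$. Write $\fh$ and $\fg$ for the Lie algebras. The following theorem comes from the work of Waldspurger \cite{Wa1,Wa2,Wa3} and Laumon--Ng\^o \cite{LN}. It is the main theorem of Xiao's paper \cite{Xi}, which derives it from the Jacquet--Rallis transfer.

\begin{theorem}\label{known}
\textup{(1)} Every $f\in C_c^\infty(\fg)$ has a transfer $f^H\in C_c^\infty(\fh)$.

\textup{(2)} Define the Fourier transforms $\cF$ on $\fg$ and $\fh$ by the form $\tr(XY)$. There is a constant $\gamma_\psi\neq0$ such that $\cF f^H$ is a transfer of $\gamma_\psi\cF f$ whenever $f^H$ is a transfer of $f$. If $b=0$ and the Fourier transforms are taken with self-dual measures, then $\gamma_\psi=\pm1$.
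\end{theorem}

This theorem does not say in which ring $f^H$ takes its values, on which lattice it is supported, or under which lattice it is invariant. We address these three questions together.

Put $\Lambda=\Z[1/p]$, and use Haar measures for which open pro-$p$ subgroups have volume in $p^{\Z}$. When $E/F$ is unramified, let $\fk_k$ be the hyperspecial lattice in the Lie algebra of $\Un(W_k)$ given by $O_E^k$, and put $\fk_H=\fk_a\times\fk_b$. Let $\varpi$ be a uniformizer of $F$ and $q$ the cardinality of its residue field.

\begin{theorem}\label{intro Lie}
Let $f\in C_c^\infty(\fg)$ take its values in $\Lambda$.

\textup{(1)} There is a transfer of $f$ with values in $\Lambda$.

\textup{(2)} Suppose that $E/F$ is unramified and $W=W_n$. Let $r<s$ be integers such that $f$ is supported on $\varpi^r\fk_n$ and invariant under $\varpi^s\fk_n$. Then $f$ has a $\Lambda$-valued transfer which is supported on $\varpi^r\fk_H$ and invariant under $\varpi^s\fk_H$.
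\end{theorem}

There is no condition on $p$, and in (1) the extension may be wildly ramified. Thus the denominators $q^i\pm1$, which appear on averaging over a parahoric subgroup or on inverting a germ expansion, can all be avoided. By linearity, (2) also holds for complex functions. When $ab>0$, one cannot replace $\Lambda$ by $\Z$, or improve the support or the level.

The full statement is theorem \ref{Main}. It extends (2) to both Hermitian spaces and to the lattices given by any self-dual norm on $W$. It also treats real indices and ramified extensions, where the transfer is a sum of functions attached to several norms. If $E/F$ is wildly ramified, that part assumes that the gap between the two indices is at least the depth of the quadratic character of $E/F$. We do not know whether this assumption can be dropped.

There is a counterpart on the groups. For $E/F$ unramified, let $K_k(N)\subset\Un(W_k)$ be the principal congruence subgroup of level $\varpi^N$.

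\begin{theorem}\label{intro group}
Let $E/F$ be unramified and $N\geq1$. Every $\Lambda$-valued compactly supported function on $K_n(N)\backslash\Un(W_n)/K_n(N)$ has a $\Lambda$-valued transfer to $H$ which is bi-invariant under $K_a(N)\times K_b(N)$.
\end{theorem}

The earlier results of this kind known to us concern special functions. The limiting case $r=s$ of theorem \ref{intro Lie}(2) is given by the fundamental lemma \cite{LN}, for which \cite{Xi} and \cite{BP} provide another proof. For large $p$, Ferrari \cite{Fe} transferred the characteristic function of a principal congruence subgroup, which is, up to a scalar, the unit of the Hecke algebra in theorem \ref{intro group}. Under restrictions on $p$, Kazhdan and Varshavsky \cite{KV} treated Deligne--Lusztig functions, Lemaire and Mishra \cite{LM} treated certain functions in Roche's Hecke algebras, and Oi \cite{Oi} treated characteristic functions of Moy--Prasad subgroups in the twisted setting. Mínguez and Sécherre \cite{MS} studied congruences modulo $\ell$ for the transfer of representations. We have not found the integrality of the transfer of functions in the literature.

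\bigbreak

The proof of integrality uses the center of $\fh$. A transfer is invariant under small central translations, and such a translation separates the eigenvalues of the two factors of $\fh$. Harish-Chandra descent then applies, and it introduces no denominators. However, it produces functions on all the pure inner forms of $H$. So the real point is the integrality of the Jacquet--Langlands transfer. For this we pass to a larger unitary Lie algebra, and degenerate $e\oplus t\cdot1$, with $e$ nilpotent, to a nilpotent element. The Hermitian space carrying $e$ depends on whether $-t$ is a norm, while the transfer does not. This gives an identity between germs on the two Hermitian spaces whose leading coefficient is a unit of $\Lambda$ (proposition \ref{identity}).

To control the level, we truncate an integral transfer and its Fourier transform by the size of the eigenvalues. This use of theorem \ref{known}(2) follows Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV}. We return to lattices by the method of descent and recovery of Howe \cite{Ho} and DeBacker \cite{DB}, which we carry out over $\Lambda$ for all $p$. A further induction, symmetric under the Fourier transform, replaces all the lattices by a single hyperspecial one. On the groups we also use a Newton decomposition in the spirit of He \cite{He}. Theorem \ref{known} is our only deep input.

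\bigbreak

Section \ref{review} restates the transfer in terms of measures, and section \ref{integrality} proves integrality. Sections \ref{norms} and \ref{hyperspecial} deal with the level. The main theorem is assembled in section \ref{final}, and section \ref{groups} treats the groups.

The valuation $v$ on $\overline F$ is normalized by $v(\varpi)=1$. We write $\chi$ for the quadratic character of $E/F$, and fix a character $\psi$ of $F$ which is trivial on $\varpi O_F$ but not on $O_F$.

\section{Review of endoscopic transfer}\label{review}

\subsection{Measures}

Call a positive measure on an $F$-analytic manifold \emph{normalized} if, in local coordinates near each point, it is a power of $p$ times the standard measure of $F^d$. This does not depend on the coordinates. All Haar measures and invariant measures on orbits will be normalized, and we use them to identify functions with measures. A submersion is locally a projection. Hence it pushes $C_c^\infty(\cdot,\Lambda)$ of its source \emph{onto} $C_c^\infty(\cdot,\Lambda)$ of its image.

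If $D$ is a coset of a compact group, let $[D]$ be its invariant probability measure. If the group is open and pro-$p$, then $[D]$ is a power of $p$ times $1_D$. For compactly supported measures on $\fg$ or $G$, write $\mu\sim\mu'$ if they give the same integral to every locally constant conjugation invariant function.

\subsection{The transfer}

As in \cite{Xi}, we use the twisted Lie algebra
$$\fu(W)=\{X\in\End_E(W)\mid X^*=X\},$$
where $X^*$ is the adjoint of $X$. So $\fg=\fu(W)$ and $\fh=\fu(W_a)\times\fu(W_b)$. Put $\sg(W)=\chi(\det W)$. This sign is multiplicative in orthogonal sums, and distinguishes $W$ from the other Hermitian space $W^\flat$ of the same dimension.

Let $A_n$ be the space of monic polynomials of degree $n$ in $F[T]$. The characteristic polynomial gives maps $c:\fg\to A_n$ and $c:\fh\to A_a\times A_b$. Let $A^\circ\subset A_a\times A_b$ be the set of pairs $(P_1,P_2)$ with $P_1P_2$ separable, and write $R=\Res(P_1,P_2)$ for the resultant. For $h\in C_c^\infty(A^\circ)$ and $X\in\fg$, put
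\begin{equation}\label{hG}
h^G(X)=\sum_{P_1P_2=c(X)}h(P_1,P_2)\,\chi(R)\,|R|^{-1}\sg(\ker P_2(X)).
\end{equation}
This function is locally constant and invariant.

\begin{definition}
For $f\in C_c^\infty(\fg)$, let $\Phi_f$ be the measure $h\mapsto\int h^Gf$ on $A^\circ$. A function $f^H\in C_c^\infty(\fh)$ is a transfer of $f$ if $c_*f^H=\Phi_f$ on $A^\circ$.
\end{definition}

The complement of $A^\circ$ is a null set for $c_*f^H$, so $f$ determines $c_*f^H$ everywhere. By the Weyl integration formula and the identity $\mathrm{disc}(P_1P_2)=\mathrm{disc}(P_1)\mathrm{disc}(P_2)R^2$, the condition reads
$$\mathrm{Orb}^{\mathrm{St}}(f^H,(P_1,P_2))=\chi(R)|R|\sum_X\sg(\ker P_2(X))\,\mathrm{Orb}(f,X),$$
where $X$ runs over the conjugacy classes with $c(X)=P_1P_2$. This is the definition in \cite[\S3.3]{Xi}, up to a constant in $\pm p^{\Z}$, which is irrelevant here. For $b=0$ it says $c_*f^H=c_*f$. In particular, by theorem \ref{known}(2), the Fourier transform on $\fu(W_n)$ preserves the kernel of $c_*$.

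Put
$$\cS(W)=c_*C_c^\infty(\fu(W),\Lambda).$$
This module is stable under multiplication by characteristic functions of compact open subsets of $A_n$. So a compactly supported measure belongs to $\cS(W)$ as soon as its germ at each point is the germ of an element of $\cS(W)$. The same holds for $\cS(W_a)\otimes\cS(W_b)$ on $A_a\times A_b$.

\subsection{Two standard lemmas}

\begin{lemma}\label{evaluation}
Let $t\in F$. There is a linear form $\ev_t$ on the complex span of $\cS(W_k)$ such that, for each Hermitian space $V$ of dimension $k$ and each $f\in C_c^\infty(\fu(V))$,
$$\ev_t(c_*f)=u_Vf(t\cdot1).$$
Here $u_V\in\pm p^{\Z}$ is a constant, equal to $1$ for $V=W_k$.
\end{lemma}

\begin{proof}
By translation we may take $t=0$. By theorem \ref{known} with $b=0$, there is $f'$ on $\fu(W_k)$ with $c_*f'=c_*f$, and any such $f'$ satisfies $\int\cF f'=\gamma_\psi\int\cF f$. An orthogonal basis shows that the forms $\tr(XY)$ on $\fu(V)$ and $\fu(W_k)$ have the same discriminant modulo squares. So the ratios of the self-dual to the normalized measures on the two spaces agree up to $p^{\Z}$. Fourier inversion now gives $f'(0)=u_Vf(0)$. Define $\ev_0(c_*f')=f'(0)$.
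\end{proof}

The next lemma is Harish-Chandra descent over $\Lambda$. In it, $(V_1,V_2)$ runs over representatives of the $G$-orbits of orthogonal decompositions $W=V_1\oplus V_2$ with dimensions $a$ and $b$.

\begin{lemma}\label{HC}
Let $U$ be a sufficiently small compact open neighborhood of a coprime pair in $A_a\times A_b$, and let $f\in C_c^\infty(\fg,\Lambda)$. There are functions $f_{V_1,V_2}\in C_c^\infty(\fu(V_1)\times\fu(V_2),\Lambda)$ with the following properties.
\begin{enumerate}
\item $1_U\Phi_f=\sum u_{V_1,V_2}\,c_*f_{V_1,V_2}$ on $A^\circ$, with constants $u_{V_1,V_2}\in\pm p^{\Z}$.
\item Every element of $\supp f_{V_1,V_2}$ is $G$-conjugate to an element of $\supp f$.
\item Let $Y\in\fu(V_1)\times\fu(V_2)$ with $c(Y)\in U$, and suppose that $f$ has compact support on the orbit of $Y$. Then the orbital integrals of $f$ and $f_{V_1,V_2}$ at $Y$ agree up to a power of $p$ independent of $f$.
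\end{enumerate}
\end{lemma}

\begin{proof}
The multiplication map $A_a\times A_b\to A_n$ has Jacobian $\pm R$. Take $U$ so small that this map is injective on $U$, and $\chi(R)$ and $|R|$ are constant there. Put $M=\Un(V_1)\times\Un(V_2)$, and let $\fm_U$ be the inverse image of $U$ in $\fu(V_1)\times\fu(V_2)$. Conjugation identifies the disjoint union of the manifolds $G\times^M\fm_U$ with the open and closed subset of $\fg$ lying over the image of $U$. Its Jacobian is a constant multiple of $R^2$.

Choose $\zeta\in C_c^\infty(G,\Lambda)$ such that $\int_M\zeta(gh)\,dh=1$ on the projection to $G/M$ of the support of $f$ in $G\times^M\fm_U$. Put
$$f_{V_1,V_2}(Y)=1_U(c(Y))\int_G\zeta(g)f(gYg^{-1})\,dg.$$
Property (2) is clear. The other two follow from Fubini's theorem, since the centralizer of any $Y\in\fm_U$ lies in $M$.
\end{proof}

\section{Integrality}\label{integrality}

\subsection{Degeneration to a nilpotent element}

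Let $P\in F[T]$ be monic and $d\in(F[T]/P)^\times$. Let $B(P,d)$ be the space $E[T]/P$, with $\langle w,w'\rangle$ equal to the sum of the residues of $dw\overline{w'}/P$ at the roots of $P$. It carries the self-adjoint operator $T$, and up to isomorphism it depends only on $d$ modulo norms from $E[T]/P$. Its determinant is $\mathrm{Nm}_{(F[T]/P)/F}(d)$, up to a sign depending on $\deg P$. For coprime $P$ and $Q$,
\begin{equation}\label{CRT}
B(PQ,d)=B(P,d/Q)\oplus B(Q,d/P).
\end{equation}

Let $e\in\fu(W)$ be nilpotent, of Jordan type $\lambda_1\geq\dots\geq\lambda_l$. Then
$$(W,e)\cong\bigoplus_iB(T^{\lambda_i},d_i),\qquad d_i\in F^\times.$$
Indeed, a vector $w$ with $\langle e^{\lambda_1-1}w,w\rangle\neq0$ generates a non-degenerate subspace, which we can split off, and elements of $1+TF[T]$ are squares modulo powers of $T$.

Put $\rho(e)=\sum_{j\geq1}\rk e^j$. Let $\cN$ be the nilpotent cone of $\fu(W)$, and $\cN_j$ its open subset on which $\rho\geq j$. The Jordan type is locally constant on $\cN_j\setminus\cN_{j+1}$, and rational orbits are open in geometric ones. So $\cN_j\setminus\cN_{j+1}$ is a finite union of $G$-orbits, each open and closed in it.

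Fix $1\leq k\leq l$, and consider the family
$$\bigoplus_{i\leq k}B(T^{\lambda_i}(T-t),d_i)\ \oplus\ \bigoplus_{i>k}B(T^{\lambda_i},d_i),\qquad t\in F.$$
Its Gram matrix $\Gamma(t)$ in the monomial basis is polynomial in $t$. For $t$ near $0$, the binomial series for $(\Gamma(0)^{-1}\Gamma(t))^{1/2}$ identifies all these spaces with one Hermitian space $\widetilde W$ of dimension $n+k$. The operator $T$ becomes an analytic curve $x(t)\in\fu(\widetilde W)$, with $\tr x(t)=kt$. By \eqref{CRT}, for $t\neq0$ the element $x(t)$ is the orthogonal sum of the scalar $t$ on a space of dimension $k$ and of
\begin{equation}\label{kernel}
\bigoplus_{i\leq k}B(T^{\lambda_i},-d_i/t)\ \oplus\ \bigoplus_{i>k}B(T^{\lambda_i},d_i).
\end{equation}
Over $\overline F$, this is the familiar degeneration to an induced nilpotent orbit \cite{LS}.

\begin{lemma}\label{sheet}
There is a compact open neighborhood $\omega$ of $x(0)$ such that, for all sufficiently small $t\neq0$, the following hold.
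\begin{enumerate}
\item The orbit of $x(t)$ meets $\omega$ in a compact set whose volume is a power of $p$.
\item Suppose that $x\in\omega$ is the orthogonal sum of a nilpotent operator $e'$ in dimension $n$ and the scalar $t$ in dimension $k$. Then either $\rho(e')>\rho(e)$, or $x$ is $\Un(\widetilde W)$-conjugate to $x(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The invariant factors of $x(t)$ are the $T^{\lambda_i}(T-t)$ for $i\leq k$ and the $T^{\lambda_i}$ for $i>k$, also when $t=0$. Their degrees do not depend on $t$, so neither does the dimension of the centralizer. As $\tr x(t)=kt$, the map $\sigma(g,t)=gx(t)g^{-1}$, with $g\in\Un(\widetilde W)$, has constant rank, equal to the dimension of the orbits plus one.

For $x$ near $x(0)$ put $t_x=\tr(x)/k$. Let $\Sigma$ be the set of such $x$ having the same invariant factors as $x(t_x)$. For $x\in\Sigma$, the space $\{g\in\End(\widetilde W)\mid xg=gx(t_x)\}$ has constant dimension, so it varies continuously. If $x$ is close to $x(0)$, this space thus contains some $g$ close to $1$. Then $g^*g$ commutes with $x(t_x)$, and $g(g^*g)^{-1/2}$ is a unitary element close to $1$ conjugating $x(t_x)$ to $x$. So, near $x(0)$, the set $\Sigma$ is the image under $\sigma$ of a small neighborhood of $(1,0)$. It is therefore a submanifold, and its level sets $t_x=t$ are open in the orbits of the $x(t)$.

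Choose coordinates near $x(0)$ in which $\Sigma$ is a coordinate subspace and $t_x$ is a coordinate. The Kirillov--Kostant volume forms on the level sets form an analytic family which vanishes nowhere. In our coordinates, its coefficient has constant absolute value near $x(0)$. Hence (1) holds for any small polydisc $\omega$.

By semicontinuity of the rank, we may also assume that all $x\in\omega$ satisfy
$$\rk x^j\geq\rk x(0)^j,\qquad\rk\big(x^j(x-t_x)\big)\geq\rk x(0)^{j+1}\qquad(1\leq j\leq n).$$
For $x$ as in (2), the left sides are $\rk e'^j+k$ and $\rk e'^j$. On the right, $\rk x(0)^j=\rk e^j+k$ for $j\leq\lambda_k$, and $\rk x(0)^{j+1}=\rk e^j$ for $j\geq\lambda_k$. So $\rk e'^j\geq\rk e^j$ for all $j$. If equality always holds, then $x\in\Sigma$, and $x$ is conjugate to $x(t)$.
\end{proof}

\subsection{An identity between germs}

\begin{proposition}\label{identity}
Let $e\in\fu(W)$ be nilpotent, with a Jordan block of odd size, and let $\mathcal O$ be its orbit. There is $f_e\in C_c^\infty(\fu(W),\Lambda)$ such that
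$$\supp f_e\cap\cN\subset\mathcal O\cup\cN_{\rho(e)+1},\qquad\int_{\mathcal O}f_e\in\Lambda^\times,$$
and $c_*f_e$ agrees near $T^n$ with an element of $\cS(W^\flat)$.
\end{proposition}

\begin{proof}
Choose $k$ such that $\lambda_1+\dots+\lambda_k$ is odd. If $\chi(-t)=1$, then \eqref{kernel} is isomorphic to $(W,e)$. If $\chi(-t)=-1$, its underlying space is $W^\flat$.

Let $\varphi$ be a complex valued transfer of $f=1_\omega$ to $\fu(W_n)\times\fu(W_k)$. For small $t$ we have $\varphi(\cdot,t\cdot1)=\varphi(\cdot,0)$. Take such a $t\neq0$, and apply lemma \ref{HC} in a product neighborhood of $(T^n,(T-t)^k)$. There are two classes of decompositions of $\widetilde W$, with $V_1\cong W$ and $V_1\cong W^\flat$. Applying $\mathrm{id}\otimes\ev_t$ to the identity in lemma \ref{HC}(1) gives
\begin{equation}\label{germ}
c_*\varphi(\cdot,0)=c_*f_t+c_*f_t^\flat\qquad\text{near }T^n.
\end{equation}
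Here $f_t$ on $\fu(W)$ and $f_t^\flat$ on $\fu(W^\flat)$ are the two functions $f_{V_1,V_2}(\cdot,t\cdot1)$, multiplied by units of $\Lambda$.

Now use lemma \ref{sheet} and parts (2) and (3) of lemma \ref{HC}. If $\chi(-t)=1$, then $\supp f_t\cap\cN$ lies in $\mathcal O\cup\cN_{\rho(e)+1}$, and $\int_{\mathcal O}f_t$ is a unit. If $\chi(-t')=-1$, then $\supp f_{t'}\cap\cN$ lies in $\cN_{\rho(e)+1}$. The left side of \eqref{germ} is the same for $t$ and $t'$. So $f_e=f_t-f_{t'}$ has the required properties.
\end{proof}

\subsection{The Jacquet--Langlands transfer over $\Lambda$}

\begin{theorem}\label{JL}
For every Hermitian space $W$ of dimension $n$, we have $\cS(W)\subset\cS(W_n)$.
\end{theorem}

\begin{proof}
We may assume $W^\flat\cong W_n$. It suffices to compare germs at each $P\in A_n$.

\textbf{Case 1.} $P=T^n$. Every nilpotent element of $\fu(W)$ has an odd block, since otherwise $W$ would have a Lagrangian subspace and be isomorphic to $W_n$. Let $D_j$ be the module of $f\in C_c^\infty(\fg,\Lambda)$ with $\supp f\cap\cN\subset\cN_j$. We treat $f\in D_j$ by descending induction on $j$. For large $j$, the compact set $c(\supp f)$ misses $T^n$, and the germ is zero.

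Let $f\in D_j$. After subtracting $\Lambda$-multiples of the functions $f_e$, we may assume that $f$ has integral zero on each orbit $\mathcal O$ in $\cN_j\setminus\cN_{j+1}$. Now the integral identifies the $G$-coinvariants of $C_c^\infty(\mathcal O,\Lambda)$ with $\Lambda$. Indeed, for fixed $e\in\mathcal O$, this module is generated by the translates of the invariant probability measures on the sets $K\cdot e$, with $K\subset G$ open and pro-$p$. These all have the same class, because the index of one such group in another is a power of $p$. Therefore $f$ is congruent modulo $D_{j+1}$ to a sum of functions $\phi\circ\mathrm{Ad}(g)-\phi$ with $\phi\in D_j$. These are killed by $c_*$, which completes the induction.

\textbf{Case 2.} $P=\prod Q_i^{n_i}$, with the $Q_i$ distinct and irreducible. Put $F_i=F[T]/Q_i$ and $E_i=E\otimes_FF_i$, and let $t_i\in F_i$ be the class of $T$. Consider a family of Hermitian modules $V_i$ of rank $n_i$ for $E_i/F_i$. With the trace forms, $V=\bigoplus V_i$ is a Hermitian space for $E/F$, and $\fm=\prod\fu(V_i)$ is the centralizer in $\fu(V)$ of the semisimple element $(t_i)$. On $\fm$, the map $c$ is the composite of $\fm\to\prod A_{n_i}(F_i)$ and the norm map
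$$\mathrm{Nm}:\prod A_{n_i}(F_i)\to A_n,$$
which has finite fibers.

Let $U$ be a small compact open neighborhood of $P^0=((T-t_i)^{n_i})_i$, containing no other point above $P$. Then $\Un(V)\times\fm_U\to\fu(V)$ is a submersion. By the Jordan decomposition, the images of these maps, for the families with $V\cong W$, cover $c^{-1}(P)\subset\fu(W)$. So the germs at $P$ of $\cS(W)$ are generated by those of the measures
$$\mathrm{Nm}_*(1_U\nu),\qquad\nu\in\textstyle\bigotimes_i\cS(V_i),\quad V\cong W.$$
Such a measure lies in $\cS(V)$, for any family, and its germ at $P$ depends only on the germ of $\nu$ at $P^0$.

By case 1 over $F_i$, we may replace $V_i$ by the anti-diagonal space whenever $E_i$ is a field. Suppose that $n_i$ is odd for one such $i$. Multiplying the form of $V_i$ by a non-norm leaves $\fu(V_i)$ unchanged and changes $\sg(V)$, because $\chi\circ\mathrm{Nm}_{F_i/F}$ is the character of $E_i/F_i$. So we can arrange that $V\cong W_n$. If there is no such $i$, then every $V_i$ has a Lagrangian subspace, and again $V\cong W_n$.
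\end{proof}

\begin{proposition}\label{integral}
Every $f\in C_c^\infty(\fg,\Lambda)$ has a transfer in $C_c^\infty(\fh,\Lambda)$.
\end{proposition}

\begin{proof}
Let $f^H$ be a complex valued transfer. We must show that $c_*f^H\in\cS(W_a)\otimes\cS(W_b)$. By lemma \ref{HC} and theorem \ref{JL}, this holds for the germ at every coprime pair. The map
$$(P_1,P_2)\mapsto(P_1,P_2(T-t))$$
preserves $\cS(W_a)\otimes\cS(W_b)$. For small $t$ it also fixes $c_*f^H$, since $f^H$ is invariant under translation by $(0,t\cdot1)$. Any given pair is sent to a coprime pair by all small $t\neq0$. So the assertion holds for every germ.
\end{proof}

\section{Descent for self-dual norms}\label{norms}

\subsection{Norms and lattices}

A \emph{norm} on $W$ is a function of the form $\alpha(\sum z_iw_i)=\min_i(v(z_i)+a_i)$, for a basis $(w_i)$ and real numbers $a_i$. We say that the basis splits $\alpha$. We use the following facts \cite{GI,BT}. Every function $W\to\mathbb R\cup\{\infty\}$ which is finite away from $0$ and satisfies $\alpha(zw)=v(z)+\alpha(w)$ and $\alpha(w+w')\geq\min(\alpha(w),\alpha(w'))$ is a norm. Any two norms are split by a common basis, and a splitting basis can be chosen to contain a basis of a given subspace. For the distance $\sup|\alpha-\beta|$, closed bounded sets of norms are compact.

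The dual norm is $\alpha^*(w)=\inf_{w'\neq0}(v\langle w,w'\rangle-\alpha(w'))$. It is split by the dual basis, with values $-a_i$. Let $\cB(W)$ be the set of self-dual norms. For a norm $\alpha$ and $s\in\mathbb R$, put
$$\fa_{\alpha,s}=\{X\in\End_E(W)\mid\alpha(Xw)\geq\alpha(w)+s\text{ for all }w\},\qquad\fg_{\alpha,s}=\fg\cap\fa_{\alpha,s}.$$
The index $s+$ stands for the union over $s'>s$. The jumps of these filtrations are discrete, and $\fa_{\alpha,s}^*=\fa_{\alpha^*,s}$. Let $\fg_{\geq s}$ be the open and closed set of $X\in\fg$ whose eigenvalues all have valuation at least $s$.

\begin{lemma}\label{midpoint}
\textup{(1)} For every norm $\alpha'$ there is $\beta\in\cB(W)$ such that $\fg_{\alpha',s}\subset\fg_{\beta,s}$ for all $s$, and $\sup|\beta-\alpha|\leq\sup|\alpha'-\alpha|$ for all $\alpha\in\cB(W)$.

\textup{(2)} We have $\fg_{\geq s}=\bigcup_{\beta\in\cB(W)}\fg_{\beta,s}$.

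\textup{(3)} There is a compact set $\Omega\subset\cB(W)$ with $G\Omega=\cB(W)$.
\end{lemma}

\begin{proof}
(1) Take a basis splitting $\alpha'$ and $\alpha'^*$, and define $\beta$ by averaging their values on it. Then $\beta$ is the smallest norm which is at least $(\alpha'+\alpha'^*)/2$. So it does not depend on the basis, and it satisfies the distance estimate. Passing to the dual basis shows that $\beta^*=\beta$. A self-adjoint element of $\fa_{\alpha',s}$ also lies in $\fa_{\alpha'^*,s}$. Averaging the two conditions on its matrix entries puts it in $\fa_{\beta,s}$.

(2) Let $X\in\fg_{\geq s}$, and let $\alpha$ be any norm. By the Cayley--Hamilton theorem, $X\in\fa_{\alpha',s}$ for
\begin{equation}\label{alpha'}
\alpha'(w)=\min_{0\leq j<n}\big(\alpha(X^jw)-js\big).
\end{equation}
Now apply (1). The opposite inclusion is clear.

(3) For $\alpha\in\cB(W)$, the lattice $L=\{\alpha\geq0\}$ satisfies $\varpi L^\vee\subset L\subset L^\vee$. The Gram matrices of such lattices form a compact set on which $\GL_n(O_E)$ has open orbits. So there are finitely many $L$ up to $G$. The norms giving a fixed $L$ form a bounded set.
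\end{proof}

Choose $\theta\in E$ with $\theta+\overline\theta=1$ and $v(\theta)$ as large as possible, and put $\delta=-v(\theta)$. Then $\delta=0$ if $E/F$ is unramified or tamely ramified. In the ramified case, $2\delta+1$ is the conductor exponent of $\chi$.

The character $\psi\circ\tr_{E/F}$ is trivial on $\{v>-\delta\}$ but not on $\{v\geq-\delta\}$. A computation in a splitting basis shows that
\begin{equation}\label{dual}
\fa_{\alpha,s}\text{ and }\fa_{\alpha,(-s-\delta)+}\text{ are annihilators of each other for }\psi(\tr_{E/F}\tr(AC)).
\end{equation}
From now on $\alpha\in\cB(W)$. Put
$$\fl_{\alpha,m}=\{A+A^*\mid A\in\fa_{\alpha,(m-\delta)+}\}.$$
By \eqref{dual}, this is the annihilator of $\fg_{\alpha,-m}$ for the pairing $\psi(\tr XY)$ on $\fg$. Since $X=\theta X+(\theta X)^*$ for $X\in\fg$, it contains $\fg_{\alpha,m+}$, with equality if $\delta=0$.

\begin{definition}
Let $C(\alpha;r,m)$ be the module of $\Lambda$-valued functions which are supported on $\fg_{\alpha,r}$ and invariant under $\fl_{\alpha,m}$. The second condition says that $\cF f$ is supported on $\fg_{\alpha,-m}$.
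\end{definition}

If $Z^*=-Z$ and $Z\in\fa_{\alpha,t}$ with $t>\delta$, then
$$\cay(Z)=(1+\theta Z)(1-\overline\theta Z)^{-1}\in1+Z+\fa_{\alpha,2t-\delta}$$
belongs to $G$ and fixes $\alpha$.

\subsection{Descent and recovery}

Fix real numbers $r$ and $m$ with $m-r\geq2\delta$.

\begin{lemma}\label{recovery}
Let $u<r$ and $X\in\fg_{\alpha,u}\cap\fg_{\geq r}$. There are $\beta\in\cB(W)$ and $u'\in(u,r]$ such that $X\in\fg_{\beta,u'}$ and $[X+\fl_{\alpha,m}]\sim[X+\fl_{\beta,m}]$.
\end{lemma}

\begin{proof}
Put $t=m-\delta-u$, so that $t>\delta$. Let $Z\in\fa_{\alpha,t}$ be skew-adjoint, and write $g=\cay(Z)=1+Z+B$. Then
$$gXg^{-1}=gXg^*=X+[Z,X]+BX+(BX)^*+(Z+B)X(Z+B)^*.$$
Here $BX\in\fa_{\alpha,(m-\delta)+}$, and the last term lies in $\fg_{\alpha,m+}$. So $g$ carries $X+\fl_{\alpha,m}$ to $X+[Z,X]+\fl_{\alpha,m}$. Let $\fl'$ be the lattice formed by all the elements of $[Z,X]+\fl_{\alpha,m}$, as $Z$ varies. It suffices to find $\beta$ and $u'$ with $X\in\fg_{\beta,u'}$ and $\fl_{\alpha,m}\subset\fl_{\beta,m}\subset\fl'$. By duality, these two inclusions say
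\begin{equation}\label{sandwich}
\fl'^\perp\subset\fg_{\beta,-m}\subset\fg_{\alpha,-m}.
\end{equation}

Let $Y\in\fl'^\perp$, so that $Y\in\fg_{\alpha,-m}$. For $A\in\fa_{\alpha,t}$ and $Z=A-A^*$, we have
$$\tr([Z,X]Y)=\tr_{E/F}\tr(A[X,Y]).$$
By \eqref{dual}, $[X,Y]\in\fa_{\alpha,u-m+\eta}$ for some $\eta>0$ independent of $Y$. Hence $[X^j,Y]\in\fa_{\alpha,ju-m+\eta}$ for all $j$.

Take $u'=u+\varepsilon\leq r$ with $0<n\varepsilon\leq\eta$, and define $\alpha'$ by \eqref{alpha'} with $s=u'$. Then $X\in\fa_{\alpha',u'}$ and $\alpha-n\varepsilon\leq\alpha'\leq\alpha$. For $0\leq j<n$,
$$\alpha(X^jYw)-ju'\geq\min\big(\alpha(X^jw)-ju',\ \alpha(w)+\eta-j\varepsilon\big)-m\geq\alpha'(w)-m.$$
So $Y\in\fa_{\alpha',-m}$. The norm $\beta$ of lemma \ref{midpoint}(1) therefore satisfies $X\in\fg_{\beta,u'}$ and the first inclusion in \eqref{sandwich}. Finally $\fg_{\beta,-m}\subset\fg_{\alpha,-m-2n\varepsilon}$, which equals $\fg_{\alpha,-m}$ for small $\varepsilon$.
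\end{proof}

Let $\Pi f=\cF^{-1}(1_{\fg_{\geq-m}}\cF f)$.

\begin{proposition}\label{descent}
For $f\in C_c^\infty(\fg,\Lambda)$, we have
$$c_*(1_{\fg_{\geq r}}\Pi f)\in\sum_{\beta\in\cB(W)}c_*C(\beta;r,m).$$
\end{proposition}

\begin{proof}
For $u\leq r$, put
$$M_u=\sum_{\alpha\in\cB(W)}c_*\big(1_{\fg_{\geq r}}C(\alpha;u,m)\big).$$
These modules decrease as $u$ increases. By lemma \ref{midpoint}(2), finitely many lattices $\fg_{\alpha_i,-m}$ cover $\fg_{\geq-m}\cap\supp\cF f$. If $\pi_i$ denotes averaging over $\fl_{\alpha_i,m}$, then
$$\Pi f=\Big(1-\prod_i(1-\pi_i)\Big)f.$$
So the measure in the statement lies in some $M_u$. It remains to show that $M_u$ is locally constant in $u\leq r$, for then $M_u=M_r$.

Fix $u$. For each $\alpha$, we have $C(\beta;u-\varepsilon,m)\subset C(\alpha;u,m)$ for all $\beta$ close to $\alpha$ and all small $\varepsilon\geq0$. By lemma \ref{midpoint}(3), it follows that $M_{u-\varepsilon}=M_u$ for some $\varepsilon>0$, and that $M_u$ is generated by the images of finitely many measures $[X+\fl_{\alpha,m}]$ with $X\in\fg_{\alpha,u}$. Suppose that $u<r$. A coset which misses $\fg_{\geq r}$ contributes zero. In any other coset we may choose $X\in\fg_{\geq r}$, and lemma \ref{recovery} puts its contribution in $M_{u'}$ for some $u'>u$. Hence $M_u=M_{u+\varepsilon}$ for small $\varepsilon>0$.
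\end{proof}

\begin{proposition}\label{level}
Every $f\in C(\alpha;r,m)$ has a transfer in the sum of the modules $C(\beta_1;r,m)\otimes C(\beta_2;r,m)$, for $\beta_1\in\cB(W_a)$ and $\beta_2\in\cB(W_b)$.
\end{proposition}

\begin{proof}
Let $f^H$ be a $\Lambda$-valued transfer, given by proposition \ref{integral}. By \eqref{hG}, multiplication by $1_{\fg_{\geq s}}$ corresponds under the transfer to multiplication by $1_{\fh_{\geq s}}$. Since $\cF f$ is supported on $\fg_{\geq-m}$, theorem \ref{known}(2) shows that $(1-1_{\fh_{\geq-m}})\cF f^H$ is a transfer of $0$. Three more Fourier transforms show the same for $f^H-(\Pi\otimes\Pi)f^H$. As $f$ is supported on $\fg_{\geq r}$, the function $1_{\fh_{\geq r}}(\Pi\otimes\Pi)f^H$ is a transfer of $f$. Write $f^H$ as a sum of products of $\Lambda$-valued functions, and apply proposition \ref{descent} to each factor.
\end{proof}

\section{Reduction to the hyperspecial lattice}\label{hyperspecial}

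In this section $E/F$ is unramified, so $\delta=0$, and $m\geq0$ is an integer. Let $\cH_n$ be the $\Lambda$-span of the measures $c_*[X+\varpi^{m+1}\fk_n]$, for $X\in\fk_n$. All self-dual lattices of rank $n$ are isometric, so any of them can be used to define $\cH_n$.

If $L=\{\alpha>t\}$ is a ball of a norm $\alpha$, then
\begin{equation}\label{ball}
\varpi^{m+1}\End(L)\subset\fa_{\alpha,m+}\subset\fa_{\alpha,0}\subset\End(L).
\end{equation}
Let $\alpha$ be self-dual. If it does not take the value $1/2$, then $\{\alpha>-1/2\}$ is a self-dual lattice. If it does not take the value $0$, then $\{\alpha>0\}$ is self-dual for the form $\varpi^{-1}\langle\ ,\ \rangle$. All this is seen in a splitting basis.

The \emph{residual polynomial} of $X\in\fa_{\alpha,0}$ is the reduction of $c(X)$ modulo $\varpi$. It depends only on $X$ modulo $\fa_{\alpha,0+}$. When $\alpha$ is fixed, we drop it from the notation.

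\subsection{Hensel's lemma}

The following is a standard form of descent; compare \cite{HK}. We include the group case for later use.

\begin{lemma}\label{Hensel}
Let $y\in\fg_0$ be killed by a monic polynomial in $O_F[T]$ with separable reduction. Let $\fc$ and $\fc'$ be the kernel and the image of $\ad y$ on $\End_E(W)$. Let $X\in\fc\cap\fa_0$ be self-adjoint \textup{(}resp.\ unitary\textup{)}, and suppose that the eigenvalues of $\ad X$ on $\fc'$ are units. Let $D$ be the set of self-adjoint \textup{(}resp.\ unitary\textup{)} elements of $X+\fa_{m+}$. Then $[D]\sim[D\cap\fc]$.
\end{lemma}

\begin{proof}
The projection onto $\fc$ is an integral polynomial in $\ad y$. The inverse of $\ad X$ on $\fc'$ is an integral polynomial in $\ad X$. So the filtration $\fa_t$ is the direct sum of its intersections with $\fc$ and $\fc'$, and $\ad X$ is an isometry of $\fc'$ for the distance defined by this filtration.

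Let $\mathfrak s$ be the set of skew-adjoint elements of $\fa_{m+}$. Consider
$$\Psi:(\mathfrak s\cap\fc')\times(D\cap\fc)\to D,\qquad\Psi(Z,X')=\cay(Z)X'\cay(Z)^{-1}.$$
If $Z_1-Z_2$ and $X_1-X_2$ lie in $\fa_t$, then
$$\Psi(Z_1,X_1)-\Psi(Z_2,X_2)\equiv[Z_1-Z_2,X]+(X_1-X_2)\pmod{\fa_{t+}}.$$
So $\Psi$ preserves distances. Moreover, there is a bijective isometry $\mathfrak s\to D$ carrying $\mathfrak s\cap\fc$ onto $D\cap\fc$. It is $Z\mapsto X+zZ$, with $z\in O_E^\times$ of trace zero (resp.\ $Z\mapsto X\cay(Z)$). Thus the source and the target of $\Psi$ have the same finite number of classes modulo each $\fa_t$. Hence $\Psi$ is a bijection preserving the probability measures.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{hs}
For every $W$ of dimension $n$ and every $\alpha\in\cB(W)$, we have $c_*C(\alpha;0,m)\subset\cH_n$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all base fields at once. By proposition \ref{level} with $b=0$, we may assume that $W=W_n$.

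Let $\Lambda'=\Lambda[\mu_{p^\infty}]$ and $C'=\Lambda'C(\alpha;0,m)$. Call $f\in C'$ \emph{good} if $c_*f\in\Lambda'\cH_n$. It suffices to show that every $f\in C'$ is good. Indeed, there is a $\Lambda$-linear retraction $\Lambda'\to\Lambda$, and applying it to the values of functions commutes with $c_*$. Call $X\in\fg_0$ \emph{isotypic} if its residual polynomial is the $n$-th power of a linear polynomial.

\textbf{Step 1.} \emph{If $X\in\fg_0$ is not isotypic, then $[X+\fg_{m+}]$ is good.}

Write the residual polynomial as $\prod\overline Q_i^{\,n_i}$, where the $Q_i\in O_F[T]$ are monic with distinct irreducible reductions. All the $n_i$ are less than $n$. Newton's method gives $y\in O_F[X]$ with $\prod Q_i(y)=0$ and $X-y$ topologically nilpotent. By lemma \ref{Hensel},
$$[X+\fg_{m+}]\sim[X+\fg_{m+}\cap\fc].$$

Define $F_i$, $E_i$ and $t_i$ as in the proof of theorem \ref{JL}. The fields $F_i$ are now unramified over $F$. The action of $y$ gives $W=\bigoplus V_i$, with $V_i$ Hermitian of rank $n_i$ for $E_i/F_i$, and $\fg\cap\fc=\prod\fu(V_i)$. The maximal order $O_E[y]$ of $\prod E_i$ lies in $\fa_0$. So $\alpha$ is a direct sum of norms over the field factors of $\prod E_i$, and $X+\fg_{m+}\cap\fc$ is a product of cosets in the $\fu(V_i)$.

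If $E_i$ is a field, the norm on $V_i$ is self-dual over $E_i$, since $E_i/E$ is unramified. So the induction hypothesis applies to the $i$-th coset. If $E_i=F_i\times F_i$, then $\fu(V_i)\cong\mathfrak{gl}_{n_i}(F_i)$, and \eqref{ball} applies. In either case, without changing its image under the characteristic polynomial over $F_i$, we can replace the $i$-th coset by a $\Lambda$-combination of cosets modulo $\varpi^{m+1}$ in a hyperspecial lattice. We may discard those whose residual polynomial is not the reduction of $(T-t_i)^{n_i}$.

Take one remaining coset, with representative $X_i'$, for each $i$. With the trace forms, the sum of the corresponding self-dual lattices is a self-dual $O_E$-lattice $L'$ of rank $n$. Apply lemma \ref{Hensel} to the norm of $L'$, the element $(t_i)$ and $X'=(X_i')$. It shows that the product of these cosets has its image in $\cH_n$.

\textbf{Step 2.} \emph{The Fourier transform.} Put
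$$\widehat f(Y)=\int f(X)\psi(-\varpi^{-m}\tr XY)\,dX.$$
This is an automorphism of $C'$, and of the analogous module for $\fk_n$. It preserves the kernel of $c_*$, and so does its inverse. Hence $f$ is good if $\widehat f$ is good. By step 1, $f$ is therefore good as soon as $f$ or $\widehat f$ is supported on non-isotypic elements.

\textbf{Step 3.} \emph{The case $m\geq1$.} The module $C'$ is generated by the functions
$$f(X')=1_{X+\fg_{0+}}(X')\,\psi(\varpi^{-m}\tr X'Y),\qquad X,Y\in\fg_0.$$
Here $\widehat f$ is supported on $Y+\fg_m\subset Y+\fg_{0+}$. By step 2, we may assume that $X-z$ and $Y-z'$ are topologically nilpotent, for some $z,z'\in O_F$.

For skew-adjoint $Z\in\fa_m$, conjugation by $\cay(Z)$ multiplies $f$ by $\psi(\varpi^{-m}\tr Z[X,Y])$. If one of these scalars differs from $1$, then $c_*f=0$. Otherwise $[X,Y]\in\fa_{0+}$, by \eqref{dual}. In that case the order $\mathcal A=O_E[X,Y]+\fa_{0+}$ is commutative modulo $\fa_{0+}$. So $\mathcal A=O_E+J$, where the ideal $J$ generated by $\fa_{0+}$, $X-z$ and $Y-z'$ is topologically nilpotent and stable under $*$.

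Let $L$ be maximal among the $\mathcal A$-stable lattices with $L\subset L^\vee$. Such lattices exist, for example $\{\alpha\geq0\}$. Let $j$ be minimal with $J^jL^\vee\subset L$. If $j\geq2$, then
$$\langle J^{j-1}L^\vee,J^{j-1}L^\vee\rangle\subset\langle J^{2j-2}L^\vee,L^\vee\rangle\subset O_E,$$
and $L+J^{j-1}L^\vee$ contradicts maximality. So $JL^\vee\subset L$, and every lattice between $L$ and $L^\vee$ is $\mathcal A$-stable. Hence $L^\vee/L$ is an anisotropic Hermitian space over a finite field, and has dimension at most $1$. Its dimension is even, since $W_n$ contains a self-dual lattice. So $L=L^\vee$.

Both $f$ and $\widehat f$ are now supported in $\fg\cap\End(L)$. Thus $f$ is a function on this hyperspecial lattice modulo $\varpi^{m+1}$, and it is good.

\textbf{Step 4.} \emph{The case $m=0$.} If $\alpha$ omits one of the values $0$ and $1/2$, the result follows from \eqref{ball} and the remarks after it. So assume that it takes both. The algebra $\fa_0/\fa_{0+}$ is the product of the endomorphism algebras of the spaces $\mathrm{gr}_t=\{\alpha\geq t\}/\{\alpha>t\}$, for $t\in\mathbb R/\Z$. The involution $*$ exchanges $t$ and $-t$. If $A\in\fa_0$ lifts the idempotent of $\mathrm{gr}_0$, then so does $\iota=\theta A+(\theta A)^*\in\fg_0$.

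For $Y\in\fg_0$, put $f_Y(X)=1_{\fg_0}(X)\psi(\tr XY)$. Let $1_P$ be the characteristic function of the set of $X$ such that $c(X)$ is integral with reduction $P$. The functions $1_Pf_Y$ generate $C'$, and multiplication by $1_P$ preserves good functions. By step 1, we may assume that $P=(T-z)^n$. Then $\tr(X\iota)\equiv z\dim\mathrm{gr}_0$ on the support of $1_Pf_Y$. So $1_Pf_Y$ and $1_Pf_{Y+\iota}$ differ by a root of unity. Since $\mathrm{gr}_0$ and $\mathrm{gr}_{1/2}$ are both nonzero, $Y$ and $Y+\iota$ cannot both be isotypic. As $\widehat{f_Y}$ is supported on $Y+\fg_{0+}$, step 2 shows that $f_Y$ or $f_{Y+\iota}$ is good. Hence $1_Pf_Y$ is good.
\end{proof}

\section{Proof of the main theorem}\label{final}

\begin{theorem}[Main Theorem]\label{Main}
Let $E/F$ be any quadratic extension of $p$-adic fields, and $W$ a Hermitian space of dimension $n=a+b$. Let $\alpha$ be a self-dual norm on $W$.

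\textup{(1)} Every $f\in C_c^\infty(\fg,\Lambda)$ has a transfer in $C_c^\infty(\fh,\Lambda)$.

\textup{(2)} Let $r$ and $m$ be real numbers with $m-r\geq2\delta$. Every $f\in C(\alpha;r,m)$ has a transfer in
$$\sum_{\beta_1\in\cB(W_a),\ \beta_2\in\cB(W_b)}C(\beta_1;r,m)\otimes C(\beta_2;r,m).$$

\textup{(3)} Let $E/F$ be unramified, and let $r\leq m$ be integers. Every $\Lambda$-valued function on $\fg_{\alpha,r}/\fg_{\alpha,m+}$ has a transfer which is a $\Lambda$-valued function on $\varpi^r\fk_H/\varpi^{m+1}\fk_H$.
\end{theorem}

\begin{proof}
Parts (1) and (2) are propositions \ref{integral} and \ref{level}. Dilation by $\varpi$ multiplies $R$ by $\varpi^{ab}$, so it commutes with the transfer up to a unit of $\Lambda$. In (3) we may therefore take $r=0$. Apply (2), and then proposition \ref{hs} to each of the two factors.
\end{proof}

Theorem \ref{intro Lie} follows on taking for $\alpha$ the norm of $O_E^n$, and $m=s-1$.

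\begin{remark}
\textup{Let $ab>0$. We explain why the statement cannot be sharpened. Take $W=W_a\oplus W_b$ and $Y=(0,1)\in\fh$. By lemmas \ref{evaluation} and \ref{HC}, if $f$ is supported near $Y$, then $f^H(Y)$ is a fixed nonzero multiple of the orbital integral of $f$ at $Y$. For the characteristic functions of shrinking neighborhoods of $Y$, these numbers are nonzero and tend to $0$. So no choice of Haar measures makes the transfer integral over $\Z$.}

\textup{Next let $E/F$ be unramified and $N\geq2$. Take $X=(X_1,X_2)\in\fk_H$ with coprime residual polynomials. By lemma \ref{Hensel}, over the residue class of $(c(X_1),c(X_2))$, a transfer of $[X+\varpi^N\fk_n]$ has the same stable orbital integrals as $[X+\varpi^N\fk_H]$. For this measure, some eigenvalue is a unit, and the trace of the first factor is confined to one class modulo $\varpi^N$. So the transfer is neither supported on $\varpi\fk_H$ nor invariant under $\varpi^{N-1}\fk_H$.}
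\end{remark}

\section{Unitary groups}\label{groups}

Let $E/F$ be unramified and $m\geq0$ an integer. For monic $P\in E[T]$ with $P(0)\neq0$, put $P^\dagger=T^{\deg P}\,\overline P(1/T)/\overline P(0)$. Characteristic polynomials of unitary elements satisfy $P=P^\dagger$. Define the transfer from $G$ to $H$ as in section \ref{review}, using pairs of such polynomials and
$$h^G(\gamma)=\sum_{P_1P_2=c(\gamma)}h(P_1,P_2)\,(-q)^{v(R)}\sg(\ker P_2(\gamma)).$$
By the Weyl integration formula, this is the usual matching for the factor $(-q)^{-v(R)}\sg(\ker P_2(\gamma))$. Up to a constant sign, that is the Langlands--Shelstad factor of the unramified endoscopic datum \cite{Wa4}. Note that $\chi(R)|R|^{-1}=(-q)^{v(R)}$ in \eqref{hG} as well.

For $\alpha\in\cB(W)$, put $G_\alpha=G\cap(1+\fa_{\alpha,m+})$. The next theorem contains theorem \ref{intro group}.

\begin{theorem}\label{group}
For every $W$ and $\alpha$, every $f\in C_c(G/G_\alpha,\Lambda)$ has a $\Lambda$-valued transfer which is bi-invariant under $K_a(m+1)\times K_b(m+1)$.
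\end{theorem}

\subsection{Straight cosets}

Consider a grading $W=\bigoplus_{s\in\mathbb R}W(s)$ in which $W(s)$ and $W(s')$ are orthogonal unless $s+s'=0$. It defines a Levi subgroup
$$M=\Un(W(0))\times\prod_{s>0}\GL(W(s))$$
and unipotent subgroups $U^+$ and $U^-$, which raise and lower the degree. Suppose that $\alpha$ is the direct sum of its restrictions to the $W(s)$. Block triangular factorization in $1+\fa_{\alpha,m+}$ gives
$$G_\alpha=U_\alpha^-M_\alpha U_\alpha^+=U_\alpha^+M_\alpha U_\alpha^-,$$
where the subscript denotes intersection with $G_\alpha$. We call the coset $\gamma G_\alpha$ \emph{straight} if there is such a grading, preserved by $\gamma$, with $\alpha(\gamma w)=\alpha(w)+s$ for $w\in W(s)$.

Part (1) of the next lemma is an argument of Deligne \cite{De}. Part (2) is a version for our subgroups of He's Newton decomposition \cite{He}, and uses an inclusion going back to Schneider and Stuhler \cite{SS}.

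\begin{lemma}\label{straight}
\textup{(1)} If $\gamma G_\alpha$ is straight, then $[\gamma G_\alpha]\sim[\gamma M_\alpha]$.

\textup{(2)} Every $[\gamma G_\alpha]$ is equivalent to a $\Lambda$-combination of straight cosets $[\gamma'G_\beta]$.
\end{lemma}

\begin{proof}
We write convolution as a product, and use $\mu\mu'\sim\mu'\mu$.

(1) For $i,j\geq0$, put $U_i^-=\gamma^{-i}U_\alpha^-\gamma^i$ and $U_j^+=\gamma^jU_\alpha^+\gamma^{-j}$. These groups decrease to $1$, and $\gamma$ normalizes $M_\alpha$. The group $J_{i,j}=G_{\gamma^{-i}\alpha}\cap G_{\gamma^j\alpha}$ equals $U_i^-M_\alpha U_j^+$, and also $U_j^+M_\alpha U_i^-$. Therefore
\begin{align*}
\gamma[J_{i,j}]&=[U_{j+1}^+]\gamma[M_\alpha][U_i^-]\sim\gamma[M_\alpha][U_i^-][U_{j+1}^+]=\gamma[J_{i,j+1}],\\
\gamma[J_{i,j}]&\sim[U_i^-]\gamma[U_j^+][M_\alpha]=\gamma[U_{i+1}^-][U_j^+][M_\alpha]=\gamma[J_{i+1,j}].
\end{align*}
Now let $i$ and $j$ tend to infinity.

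(2) The set $\cB(W)$ is the Bruhat--Tits building of $G$ \cite{BT}. It is a proper CAT(0) space on which $G$ acts properly, and every geodesic segment or line lies in an apartment. Let $d$ be its metric, and call $d(\alpha,\gamma\alpha)$ the displacement of $\gamma G_\alpha$. We first show that a coset which is not straight is equivalent to one of smaller displacement.

Cosets of displacement $0$ are straight, so let $\gamma\alpha\neq\alpha$. Take $\beta$ in the interior of the segment $[\alpha,\gamma\alpha]$, so close to $\alpha$ that $G_\alpha\subset G_\beta$. In an apartment, the direction of the segment defines a grading of $W$. Along the segment, one unipotent factor of the congruence subgroup decreases, the other increases, and the Levi factor is constant. So $G_\beta\subset G_\alpha G_{\gamma\alpha}$, and hence $[G_\alpha][G_{\gamma\alpha}]=[G_\beta][G_{\gamma\alpha}]$. This gives
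$$\gamma[G_\alpha]\sim[G_\alpha]\gamma[G_\alpha]=[G_\beta]\gamma[G_\alpha]\sim\gamma[G_\beta].$$
We also have $d(\beta,\gamma\beta)\leq d(\beta,\gamma\alpha)+d(\gamma\alpha,\gamma\beta)=d(\alpha,\gamma\alpha)$. If equality holds, the union of the segments $\gamma^j[\alpha,\gamma\alpha]$ is a local geodesic, hence a line in an apartment. Then there is a grading such that
$$\alpha\Big(\gamma^j\sum_sw_s\Big)=\min_s\big(\alpha(w_s)+js\big)\qquad(j\in\Z,\ w_s\in W(s)).$$
The nonzero vectors of $W(s)$ are those for which $\alpha(\gamma^jw)-js$ is bounded. So $\gamma$ preserves the grading, and the coset is straight. This proves the first claim.

For $u\in\mathbb R$, let $N_u$ be the $\Lambda$-span, modulo $\sim$, of the straight cosets and the cosets of displacement at most $u$. The set of $(\alpha,\gamma)\in\Omega\times G$ with $d(\alpha,\gamma\alpha)\leq u$ is compact. For $(\beta,\gamma')$ close to one of its points $(\alpha,\gamma)$, we have $\gamma'\alpha=\gamma\alpha$ and $G_\alpha\subset G_\beta\subset\mathrm{Stab}(\alpha)$. So $\gamma'G_\beta$ is a union of some of the finitely many $G_\alpha$-cosets in $\gamma\,\mathrm{Stab}(\alpha)$. By compactness, for some $\varepsilon>0$, the module $N_{u+\varepsilon}$ is generated by the straight cosets and finitely many cosets of displacement at most $u$. By the first claim, $N_{u+\varepsilon}=N_{u-\varepsilon}$ for small $\varepsilon$. So $N_u$ does not depend on $u$. For $u<0$ it is spanned by the straight cosets.
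\end{proof}

\subsection{Compact elements}

\begin{lemma}\label{compact}
If $\gamma\alpha=\alpha$, then $[\gamma G_\alpha]$ has a transfer which is a $\Lambda$-combination of cosets of $K_a(m+1)\times K_b(m+1)$ in $K_a(0)\times K_b(0)$.
\end{lemma}

\begin{proof}
Suppose first that there is $\xi\in E$ of norm $1$ whose reduction is not a root of the residual polynomial of $\gamma$. Choose $\tau\in O_E$ with $\tau-\overline\tau$ a unit. The map
$$\phi(X)=\xi(X-\tau)(X-\overline\tau)^{-1}$$
is a bijection from $\{X\in\fg_0\mid X-\tau\in\fa_0^\times\}$ to $\{\gamma'\in G\cap\fa_0\mid\gamma'-\xi\in\fa_0^\times\}$. We have
$$\phi(X)-\phi(X')=\xi(\tau-\overline\tau)(X-\overline\tau)^{-1}(X-X')(X'-\overline\tau)^{-1}.$$
So $\phi$ is an isometry, and carries $[X+\fg_{m+}]$ to $[\phi(X)G_\alpha]$. The same formula, applied to eigenvalues, shows that $\phi$ preserves $v(R)$. It also matches factorizations of characteristic polynomials and the corresponding kernels.

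Write $\gamma=\phi(X)$. By theorem \ref{Main}(3), $[X+\fg_{m+}]$ has a $\Lambda$-valued transfer on $\fk_H/\varpi^{m+1}\fk_H$. We may keep only the cosets on which the product of the two residual polynomials is that of $X$. On these, $\phi$ is defined in both factors, and it gives the required transfer.

In general, write the residual polynomial of $\gamma$ as $(T-1)^jP'$ with $P'(1)\neq0$. The corresponding idempotent $y\in O_E[\gamma]$ is self-adjoint, and gives an orthogonal decomposition $W=W'\oplus W''$. By lemma \ref{Hensel}, we may replace $[\gamma G_\alpha]$ by a product of two cosets, in $\Un(W')$ and $\Un(W'')$. The case already treated applies to each of them, with $\xi\not\equiv1$ for the first and $\xi=1$ for the second.

Eigenvalues on $W'$ and $W''$ differ by units, and $\sg$ is multiplicative. So the measure $\Phi$ of the product is a sum over $a=a'+a''$ and $b=b'+b''$. Each term is the image of the product of the two measures $\Phi$ under multiplication of polynomials. This expresses $\Phi$, in each factor of $H$, through products of two hyperspecial cosets with coprime residual polynomials. By lemma \ref{Hensel} again, such a product is equivalent to a single coset for the sum of the two self-dual lattices.
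\end{proof}

\subsection{Parabolic descent}

Let $V$ be a vector space over $E$ with a norm $\beta$. Suppose that $\beta(\gamma w)=\beta(w)+s$ for all $w\in V$. We then call
$$D=\gamma(1+\fa_{\beta,m+})=\gamma+\fa_{\beta,(m+s)+}\subset\GL(V)$$
a \emph{pure coset of slope $s$}.

\begin{lemma}\label{parabolic}
Let $\dim V=d_1+d_2$. On coprime pairs of monic polynomials over $E$ of degrees $d_1$ and $d_2$, the measure
$$h\mapsto\int\sum_{Q_1Q_2=c(g)}h(Q_1,Q_2)\,q^{2v(\Res(Q_1,Q_2))}\,d[D](g)$$
is a $\Lambda$-combination of measures $c_*[D_1]\otimes c_*[D_2]$, with $D_1$ and $D_2$ pure of slope $s$.
\end{lemma}

\begin{proof}
The pairs $(g,V_1)$, with $\dim V_1=d_1$ and $gV_1\subset V_1$, form a vector bundle over the Grassmannian. It has an invariant volume form for which the projection to $\End(V)$ has Jacobian $\pm\Res(c(g|V_1),c(g|V/V_1))$. The normalized absolute value of $E$ is $q^{-2v}$. So our measure is the image, under $(c(g|V_1),c(g|V/V_1))$, of a normalized measure on the compact open subset $g\in D$ of this bundle.

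The group $1+\fa_{\beta,m+}$ acts on this subset by conjugation, and has finitely many orbits on the Grassmannian. The part over each orbit has its mass in $\Lambda$. A nonempty fiber over $V_1$ is a coset of the lattice of elements of $\fa_{\beta,(m+s)+}$ preserving $V_1$, with its Haar measure. A splitting basis adapted to $V_1$ shows that it maps onto a product $D_1\times D_2$ of pure cosets of slope $s$, for the norms induced on $V_1$ and $V/V_1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{group}]
By lemma \ref{straight}, it suffices to treat $[\gamma M_\alpha]$ for a straight coset. This is the product of a coset in $\Un(W(0))$ as in lemma \ref{compact} and of pure cosets of slope $s$ in $\GL(W(s))$, for $s>0$. The characteristic polynomial of one of its elements is $P_0\prod_{s>0}Q_sQ_s^\dagger$, where the roots of $Q_s$ have valuation $s$. The factorizations occurring in $h^G$ are
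\begin{equation}\label{product}
P_i=P_{0,i}\prod_{s>0}Q_{s,i}Q_{s,i}^\dagger\qquad(i=1,2),
\end{equation}
where $P_0=P_{0,1}P_{0,2}$ with $P_{0,i}^\dagger=P_{0,i}$, and $Q_s=Q_{s,1}Q_{s,2}$.

Hyperbolic spaces have sign $1$, since $\chi(-1)=1$. So $\sg(\ker P_2)=\sg(\ker P_{0,2})$. Comparing the valuations of the roots gives
$$v(R)=v(\Res(P_{0,1},P_{0,2}))+2\sum_{s>0}v(\Res(Q_{s,1},Q_{s,2}))+\nu,$$
where the integer $\nu$ depends only on the slopes and the degrees. Apply lemmas \ref{compact} and \ref{parabolic}. They show that $\Phi$ is a $\Lambda$-combination of products $\mu_1\otimes\mu_2$. Each $\mu_i$ is the image under \eqref{product} of a product of one hyperspecial coset in a unitary group and of pure cosets of slope $s$ in groups $\GL(V_s)$.

Consider $\mu_1$. Form the orthogonal sum of the Hermitian space of its first factor and the hyperbolic spaces on the $V_s$. This sum is isomorphic to $W_a$. The norm of the self-dual lattice, the norms on the $V_s$ and their duals define $\beta\in\cB(W_a)$. By lemma \ref{straight}(1), $\mu_1=c_*[\gamma_1\Un(W_a)_\beta]$ for a straight coset. Adding a constant to the norm on $V_s$ does not change its pure cosets. So we may assume that $\beta$ does not take the value $1/2$. By \eqref{ball}, $\Un(W_a)_\beta$ then contains the principal congruence subgroup of level $\varpi^{m+1}$ of a self-dual lattice. After conjugation, this subgroup is $K_a(m+1)$. The same argument applies to $\mu_2$.

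We have found a $\Lambda$-valued transfer which is right invariant under $K_a(m+1)\times K_b(m+1)$. Averaging its conjugates by this pro-$p$ group makes it bi-invariant.
\end{proof}

\end{document}
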